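\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\ND}{\mathsf{C}}
\newcommand{\Sect}{{\rm Sect}}
\newcommand{\bN}{\overline{N}}
\newcommand{\be}{\overline{e}}

\title{Non-defectivity of Chow Varieties\\ and Rigidity of Hypergraphs under Permanent Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

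\begin{abstract}
A Chow decomposition writes a form as a sum of products of linear forms. We prove the conjecture that every secant variety of every Chow variety of degree at least three has the expected dimension. This is the analogue of the Alexander--Hirschowitz theorem for products of linear forms, and it has no exceptional cases. In particular, for all $n\geq 1$ and $d\geq 3$, a generic form of degree $d$ in $n+1$ variables has Chow rank $\lceil\binom{n+d}{d}/(dn+1)\rceil$.

It follows that generic Chow decompositions are unique in all subgeneric ranks except possibly the largest. We also obtain a characterisation of the complete hypergraphs that are locally rigid when the measurement is a sum of permanents. The proof is an induction on the degree and the number of variables. It combines a degeneration of Horace type with Rado's theorem on independent transversals.
\end{abstract}

\section{Introduction}

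Let $F$ be a complex form of degree $d$ in $n+1$ variables, and consider the ways of writing it as
\begin{equation}\label{eq:chow}
F=\sum_{i=1}^s l_{i1}l_{i2}\cdots l_{id}
\end{equation}
with linear forms $l_{ij}$. How many terms are needed, and when does $F$ determine them? The least possible $s$ is the \emph{Chow rank} of $F$. In complexity theory it is the least top fan-in of a homogeneous depth-three circuit computing $F$. One product depends on $dn+1$ parameters, so the forms admitting an expression (\ref{eq:chow}) are expected to form a set of dimension
\[
\min\left\{s(dn+1),\ \binom{n+d}{d}\right\}.
\]
For quadrics this fails exactly when $2\leq s\leq n/2$. The conjecture that it never fails for $d\geq 3$ goes back to the work of Arrondo and Bernardi~\cite{AB}, and it is the Chow case of \cite[Conjecture 1.1]{TV}. For sums of powers of linear forms, the corresponding question is answered by the Alexander--Hirschowitz theorem~\cite{AH}.

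Cruickshank, Mohammadi, Nixon and Tanigawa~\cite{CMNT} placed such problems in a rigidity theory for hypergraphs. In their model the variables are vertices, the known coefficients of $F$ are hyperedges, and each coefficient is measured by a sum of $s$ permanents. The first question in any such model is whether the complete hypergraph is rigid. They obtained the answer for symmetric tensors from the Alexander--Hirschowitz theorem and noted that it is open for Chow decompositions.

The conjecture has been confirmed in several ranges. Abo~\cite{Abo} proved it for $n=2$, following work of Shin~\cite{Shin}. Torrance~\cite{Tor} proved it for $s\leq 35$. Torrance and Vannieuwenhoven~\cite{TV} proved it for $d=3$ and for $n=3$, by a computer-assisted extension of a method of Brambilla and Ottaviani~\cite{BO}. Taveira Blomenhofer and Casarotti~\cite{BC} proved it whenever $s$ is at distance at least $dn+1$ from $\binom{n+d}{d}/(dn+1)$. This leaves out the values of $s$ that determine the generic rank.

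In this paper we prove the conjecture for all $n$, $d$ and $s$ (Theorem~\ref{thm:main}). The results of \cite{Abo,Tor,TV} are the base cases of our induction. No further machine computation is needed.

As in the inductions of \cite{Abo,Tor}, we make some of the products divisible by a variable $x$. The problem then splits into one with fewer variables and one of lower degree. The difficulty is that the two parts almost never receive the right numbers of conditions, since specialising one product moves $(d-1)(n-1)$ conditions at once. Following the idea of the differential Horace method~\cite{AH}, we let a few factors only approach $x$. This balances the count, but it creates a subspace in the lower degree problem that we cannot describe and that depends on all the other products. We use just two properties of this dependence: it is symmetric, and it involves the unspecialised products only modulo $x$. The coefficients of $x$ in their factors are therefore still free. Once these factors collide in pairs, choosing the coefficients becomes a transversal problem, and symmetry reduces Rado's conditions for it to two inequalities.

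\medskip
\noindent{\bf Outline.}
Section~\ref{sec:chow} states the main theorem and the known cases. Section~\ref{sec:tools} develops the tools, which concern two kinds of subspaces that appear when a tangent space is split. Section~\ref{sec:step} proves the induction step, in the form of a numerical sufficient condition (Theorem~\ref{thm:step}). Section~\ref{sec:proof} verifies this condition. Section~\ref{sec:apps} gives the applications to identifiability and rigidity, and Section~\ref{sec:conclusion} lists some open problems.

\medskip
\noindent{\bf Notation.}
We work over $\CC$, and all dimensions are affine. Let $V$ be the space of linear forms in $n+1$ variables and $S^dV$ the space of forms of degree $d$. We put
\[
N_{n,d}=\dim S^dV=\binom{n+d}{d},\qquad e_{n,d}=dn+1.
\]
Angle brackets denote linear span. A \emph{product} is a product of linear forms, and it is \emph{generic} if its factors are. Generic choices are always generic with respect to all data fixed earlier.

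\section{Secants of Chow Varieties}\label{sec:chow}

The \emph{Chow variety} $\Ch_{n,d}\subseteq S^dV$ is the set of products of degree $d$. Its \emph{$s$-secant} $\Sect_s(\Ch_{n,d})$ is the closure of the set of sums of $s$ products. Our main result is the following.

\begin{theorem}\label{thm:main}
For all $n\geq 1$, $d\geq 3$ and $s\geq 1$,
\begin{equation}\label{eq:main}
\dim \Sect_s(\Ch_{n,d})=\min\{s\,e_{n,d},\ N_{n,d}\}.
\end{equation}
\end{theorem}

We write $\ND(n,d)$ for the statement that (\ref{eq:main}) holds for every $s$. It is trivial for $n=1$, since every binary form is a product. We shall use the following published cases.

\begin{theorem}\label{thm:known}
Let $d\geq 3$. Then (\ref{eq:main}) holds if $n=2$ {\rm\cite{Abo}}, if $n=3$ or $d=3$ {\rm\cite{TV}}, and if $s\leq 35$ {\rm\cite{Tor}}.
\end{theorem}

For a product $f=l_1\cdots l_d$, define
\[
E_f=\langle f/l_1,\dots,f/l_d\rangle\subseteq S^{d-1}V,\qquad T_f=\sum_{i=1}^d (f/l_i)V\subseteq S^dV.
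\]
For generic $f$, the space $T_f$ is the tangent space of $\Ch_{n,d}$ at $f$. A relation $\sum_i y_if/l_i=0$ with $y_i\in V$ then forces $y_i\in\langle l_i\rangle$ for all $i$. Hence $T_f/\langle f\rangle$ is the direct sum of the spaces $(f/l_i)V/\langle f\rangle$, and $\dim T_f=e_{n,d}$. By Terracini's lemma, the left side of (\ref{eq:main}) is the dimension of $T_{f_1}+\dots+T_{f_s}$ for generic $f_1,\dots,f_s$. Note also that
\begin{equation}\label{eq:split}
T_{l\pi}=\pi V+l\,T_\pi
\end{equation}
for every linear form $l$ and every product $\pi$.

\section{Tools for Analysing Sums of Tangent Spaces}\label{sec:tools}

\subsection{Degenerations and transversals}

The span of vectors that depend polynomially on parameters has its largest dimension for generic parameters. We may therefore specialise the parameters when proving a lower bound. We may also pass to a limit: if a space $W(\eta)$ contains vectors that tend to $w_1,\dots,w_q$ as $\eta\to0$, then $\dim W(\eta)\geq\dim\langle w_1,\dots,w_q\rangle$ for small $\eta\neq 0$.

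Fix a decomposition $V=U\oplus\langle x\rangle$. A bar will denote reduction modulo $x$, which maps $S^dV$ onto $S^dU$. For a subspace $W\subseteq S^dV$, put $W:x=\{w\in S^{d-1}V: xw\in W\}$. Then
\begin{equation}\label{eq:horace}
\dim W=\dim\overline{W}+\dim(W:x).
\end{equation}

The next lemma is a symmetric form of Rado's theorem.

\begin{lemma}\label{lem:rado}
Let $W,L_1,\dots,L_q$ be subspaces of a finite-dimensional vector space. Suppose that the function $I\mapsto\dim(W+\sum_{i\in I}L_i)$ is invariant under a transitive group of permutations of $\{1,\dots,q\}$. Then, for generic $w_i\in L_i$,
\[
\dim(W+\langle w_1,\dots,w_q\rangle)=\min\Big\{\dim W+q,\ \dim\Big(W+\sum_{i=1}^q L_i\Big)\Big\}.
\]
\end{lemma}
\begin{proof}
By Rado's theorem (\cite{Rado}, see also \cite{Lov}), the left side is the minimum of $\dim(W+\sum_{i\in I}L_i)+q-|I|$ over all $I$. This function is submodular, so the union of its minimisers is a minimiser. The union is invariant under the group, and hence is empty or equal to $\{1,\dots,q\}$.
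\end{proof}

\subsection{Cofactor spaces}

We next show that $E_f$, and some of its limits, are in general position with respect to every fixed subspace.

\begin{lemma}\label{lem:cofactor}
Let $p\geq 1$ and $\mu_1,\dots,\mu_q\geq p$ be integers, let $D=\sum_i\mu_i-p$, and let $J\subseteq\{i:\mu_i>p\}$. Fix a subspace $W\subseteq S^DV$. For generic $l_i,u_i\in V$, put $f=l_1^{\mu_1}\cdots l_q^{\mu_q}$ and
\[
Z=\langle f/l_i^{p}: 1\leq i\leq q\rangle+\langle u_if/l_i^{p+1}: i\in J\rangle .
\]
Then $\dim(W+Z)=\min\{\dim W+q+|J|,\ N_{n,D}\}$.
\end{lemma}
\begin{proof}
The subspaces $W$ of a given dimension for which the statement fails form a closed ${\rm GL}(V)$-invariant subset of a Grassmannian. By the Borel fixed point theorem, it suffices to treat a subspace $W$ fixed by a Borel subgroup. In a suitable basis $x_0,\dots,x_n$, such a subspace is spanned by monomials, and this set of monomials is closed under replacing a factor $x_0$ by any $x_i$. Setting $x_0=1$ therefore identifies $S^DV/W$ with a ring $A=\CC[x_1,\dots,x_n]/I$, where $I$ is a monomial ideal containing all monomials of degree greater than $D$.

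Take $l_i=1+y_i$ with $y_i,u_i\in\langle x_1,\dots,x_n\rangle$. Then $f$ is a unit in $A$. After division by $f$, the image of $Z$ is spanned by the values of the map $\phi(y)=(1+y)^{-p}$ at the points $y_i$, and by its derivatives at $y_i$ in the directions $u_i$ for $i\in J$. The coordinates of $\phi$ in the monomial basis of $A$ are nonzero multiples of distinct monomials in the coefficients of $y$. So $\phi$ identifies $A^*$ with a space of polynomials in $y$.

Evaluation at a generic point imposes one condition on any nonzero space of polynomials. If the space has dimension at least two, then two of its elements have a nonconstant ratio, so the value and a generic directional derivative at that point impose two conditions. Applying this at $y_1,\dots,y_q$ in turn proves the lemma.
\end{proof}

\subsection{Rulings}

\begin{definition}
A \emph{ruling} in $S^dV$ is a subspace $\pi V$, where $\pi$ is a product of degree $d-1$. A pair $(b,a)$ of nonnegative integers is \emph{independent} in $S^dV$ if the sum of $b$ generic tangent spaces $T_f$ and $a$ generic rulings is direct. It is \emph{spanning} if this sum is $S^dV$.
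\end{definition}

We derive statements about rulings from statements about tangent spaces by letting rulings collide. Collisions of fat points were used for a similar purpose in~\cite{GO}.

\begin{lemma}\label{lem:collide}
Let $f=l_1\cdots l_d$, let $1\leq j\leq d$, and let $w_2,\dots,w_j\in T_f$. There are $j$ rulings, depending on a parameter $\eta$, whose sum has a limit containing $\sum_{i\leq j}(f/l_i)V+\langle w_2,\dots,w_j\rangle$.
\end{lemma}
\begin{proof}
We may assume that $w_i=\sum_{h>j}y_{ih}f/l_h$ with $y_{ih}\in V$. Put $\pi_1=f/l_1$ and
\[
\pi_i=\prod_{h\leq j,\ h\neq i}l_h\ \prod_{h>j}(l_h+\eta y_{ih})\qquad(2\leq i\leq j).
\]
Then $\pi_i\to f/l_i$ and $(\pi_il_i-\pi_1l_1)/\eta\to w_i$.
\end{proof}

\begin{lemma}\label{lem:rulings}
Assume $\ND(n,d)$, where $d\geq3$. Write $N=N_{n,d}$ and $e=e_{n,d}$, and put
\[
\beta=\Big\lfloor \frac Ne\Big\rfloor,\quad \beta^+=\Big\lceil \frac Ne\Big\rceil,\quad R=N-\beta e,\quad \kappa=\Big\lfloor\frac{e}{n+1}\Big\rfloor,\quad\kappa^+=\Big\lceil\frac{e}{n+1}\Big\rceil .
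\]
\begin{itemize}
\item[{\rm (i)}] If $a\leq(\beta-b)\kappa$, then $(b,a)$ is independent.
\item[{\rm (ii)}] If $a\geq(\beta^+-b)\kappa^+$, then $(b,a)$ is spanning.
\end{itemize}
Suppose further that $R>0$, $0\leq\gamma\leq\beta$ and $1\leq j\leq\kappa$, and put $\rho=\min\{R,\ j+\lceil j(R-1)/d\rceil\}$.
\begin{itemize}
\item[{\rm (iii)}] If $\rho=R$, then $(\beta-\gamma,\gamma\kappa^++j)$ is spanning.
\item[{\rm (iv)}] If $\kappa<\kappa^+$ and $j(n+1)-\rho\leq\gamma$, then $(\beta-\gamma,\gamma\kappa+j)$ is independent.
\end{itemize}
\end{lemma}
\begin{proof}
Note that $\kappa<d$ and $\kappa^+\leq d$. For generic $f$ and $w_i$, the subspace of $T_f$ in Lemma~\ref{lem:collide} has dimension $\min\{j(n+1),e\}$. Colliding the rulings in groups of at most $\kappa$ gives (i), and colliding them in groups of $\kappa^+$ gives (ii).

Let $W$ be a sum of $\beta$ generic tangent spaces and let $f$ be generic. The $d$ spaces $(f/l_i)V$ span the quotient $S^dV/(W+\langle f\rangle)$, which has dimension $R-1$. Some $j$ of them therefore span at least $j(R-1)/d$ dimensions of it. By Lemma~\ref{lem:collide}, adding $j$ generic rulings to $W$ raises its dimension by at least $\rho$. Together with $\gamma$ collisions of $\kappa^+$ rulings, this gives (iii).

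For (iv), consider the space of linear relations among the $\beta$ tangent spaces in $W$ and $j$ generic rulings. It has dimension at most $j(n+1)-\rho\leq\gamma$. Let $T_f$ be one of these tangent spaces. By (i) the other summands are independent, and their sum does not contain the generic product $f$. So the component $w\in T_f$ of a nonzero relation is not in $\langle f\rangle$. As $\kappa<d$, we may order the factors so that $w\notin\sum_{i\leq\kappa}(f/l_i)V$. As $\kappa(n+1)<e$, this sum extends to a subspace of $T_f$ of dimension $\kappa(n+1)$ that avoids $w$. Replacing $T_f$ by this subspace lowers the dimension of the relation space. After $\gamma$ tangent spaces have been replaced by subspaces of this form, no relation is left. By Lemma~\ref{lem:collide}, each such subspace is a limit of $\kappa$ rulings.
\end{proof}

For quartics we need groups of four rulings in place of three. The proof uses the classical fact that the derivatives of one fundamental form of a variety lie in the preceding one~\cite{GH}.

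\begin{lemma}\label{lem:quartic}
Assume $\ND(n,4)$, where $n\geq 2$, and use the notation of Lemma~\ref{lem:rulings}. If $a\leq4(\beta-b)$ and $be+a(n+1)<N$, then $(b,a)$ is independent in $S^4V$.
\end{lemma}
\begin{proof}
Let $f=l_0l_1l_2l_3$, and read the indices $1,2,3$ cyclically. For $y_i,v_i\in V$, put
\[
\pi_0=l_1l_2l_3,\qquad \pi_i=(l_0+\eta y_i)(l_{i+1}+\eta^2v_{i+1})\,l_{i+2}\quad(i=1,2,3).
\]
Then
\[
\pi_il_i-\pi_0(l_0+\eta y_i)-\eta^2\pi_{i+1}v_{i+1}=\eta^3(y_i-y_{i+1})v_{i+1}l_il_{i+2}+O(\eta^4).
\]
Hence, for any $z_1,z_2,z_3\in V$ with sum zero, four rulings have a limit that contains $T_f$ and an arbitrary vector from each of the three spaces $L_i=z_i(f/l_0l_i)V$.

Write $a=4\gamma+j$ with $0\leq j\leq 3$. Let $W$ be a sum of $b+\gamma$ generic tangent spaces and $j$ generic rulings. It is direct by Lemma~\ref{lem:rulings}(i), so $\dim W+3\gamma=be+a(n+1)<N$. At $\gamma$ of the points, form the spaces $L_i$ with generic $z_1,z_2$. By symmetry, Lemma~\ref{lem:rado} applies to these $3\gamma$ spaces. It proves the statement unless their sum with $W$ has dimension less than $\dim W+3\gamma$, so suppose this is the case. Then this sum has codimension at least two. Moreover, there is a point $f$ whose spaces $L_1,L_2,L_3$ add only $r\leq2$ dimensions to the sum of all the other summands.

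Let $S\subseteq(S^4V)^*$ be the annihilator of all summands other than $T_f,L_1,L_2,L_3$, and put $S_1=S\cap T_f^\perp$. Then $\dim S_1\geq r+2$. For $i\neq h$, let $H_{ih}(y,z)\in S_1^*$ be the class of $yz\,f/l_il_h$, and let $A_{ih}$ be the span of these classes over all $y,z\in V$. The factors of $f$ are generic with respect to $S$. So all dimension statements below are invariant under permutations of $l_0,\dots,l_3$.

We first show that $H_{0i}(z_i,V)=A_{0i}$. If $H_{01}(z_1,V)$ has dimension two, then it equals $H_{02}(z_2,V)$, and so does not depend on $z_1$. Otherwise both $H_{01}(z,V)$ and $H_{01}(V,z)$ have dimension at most one for generic $z$, and all values of $H_{01}$ are proportional. This proves the assertion. Hence each space $P_i=\sum_{h\neq i}A_{ih}$ has dimension $r$. If $A_{01}=P_0$, then all the $A_{ih}$ coincide. If not, then $r=2$, the $A_{ih}$ are lines, and any two that share an index $i$ span $P_i$. In that case $A_{01}+A_{02}+A_{12}$ contains every $A_{ih}$. In both cases
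\begin{equation}\label{eq:second}
\dim\sum_{i,h}A_{ih}\leq r+1<\dim S_1 .
\end{equation}

For $\omega\in S$, define a polynomial on $V^4$ by $\Phi_\omega(c)=\omega\big(\prod_i(l_i+c_i)\big)$. Let $S_t$ be the set of $\omega\in S$ for which $\Phi_\omega$ has no terms of degree at most $t$. This agrees with the definition of $S_1$, and (\ref{eq:second}) says that $S_2\neq0$. Any $\omega\in S_t$ extends to a local section of $S_t$ as $(l_0,\dots,l_3)$ varies. Differentiating this section in a direction $y\in V^4$ gives $\omega'\in S$ such that $\Phi_{\omega'}$ and $\partial_y\Phi_\omega$ agree up to degree $t$. Using this with $t=3$ if necessary, we find an element $\omega\in S_2$ for which $\Phi_\omega$ has a nonzero cubic part.

The cubic part is a sum of four trilinear forms $C_{012},C_{013},C_{023},C_{123}$. By symmetry, all four are nonzero for generic $\omega\in S_2$. Choose generic $y_0,\dots,y_3\in V$. For $i=1,2,3$, let $\omega_i\in S_1$ be obtained by differentiating $\omega$ in the direction $y_i$ of the $i$-th factor. The $3\times3$ matrix that pairs the $\omega_i$ with the classes $H_{0h}(y_0,y_h)$ has zero diagonal. Its entries off the diagonal are the nonzero values $C_{0ih}(y_0,y_i,y_h)$, and it is symmetric. Such a matrix is nonsingular, so $\dim P_0\geq3$. This contradicts $r\leq 2$.
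\end{proof}

\section{A Sufficient Condition for Non-defectivity}\label{sec:step}

\subsection{The induction step}

We use the following setup in this section and the next.

\begin{setup}\label{setup}
Let $n,d\geq4$. Assume $\ND(n',d')$ for all $(n',d')\neq(n,d)$ with $n'\leq n$ and $3\leq d'\leq d$. Write $V=U\oplus\langle x\rangle$, and put
\begin{gather*}
m=n-1,\qquad k=\lfloor d/2\rfloor,\qquad N_i=N_{n,d-i},\quad e_i=e_{n,d-i},\qquad \bN_i=N_{m,d-i},\quad \be_i=e_{m,d-i}.
\end{gather*}
We omit the subscript when $i=0$. Finally, put $s_0=\lfloor N/e\rfloor$ and $s_1=\lfloor(N+n)/e\rfloor$.
\end{setup}

Thus $\bN=\dim S^dU$, a ruling in $S^dU$ has dimension $n$, and $s_1\in\{s_0,s_0+1\}$. We shall use the identities
\begin{gather*}
N=\bN+N_1,\qquad N_1=\bN_1+N_2,\qquad e=\be+d=e_1+n,\\
N_1=\frac dn\,\bN,\qquad \bN_1=\frac{d}{m+d}\,\bN,\qquad N_2=\frac{d-1}{m+d}\,N_1 .
\end{gather*}

\begin{theorem}\label{thm:step}
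Assume Setup~\ref{setup}. Let $b,b'\leq s_0$ be positive integers, and put $a_0=s_0-b$ and
\[
\delta=\bN-b\,\be-a_0n,\qquad \epsilon=b'\be+(s_0-b')n-\bN+\max\{0,\ N+n-(s_0+1)e\}.
\]
Suppose that:
\begin{itemize}
\item[{\rm (H1)}] in $S^dU$, the pair $(b,s_1-b)$ is independent and the pair $(b',s_0-b')$ is spanning;
\item[{\rm (H2)}] $2b\geq5m$ and $\delta\leq kb$;
\item[{\rm (H3)}] $(d-1)(a_0+1)+\epsilon\leq N_2$; and
\item[{\rm (H4)}] $\epsilon\leq k(b-m)$ if $d\geq5$, and $N_2+\epsilon+2\leq4b+3a_0$ if $d=4$.
\end{itemize}
Then $\ND(n,d)$ holds.
\end{theorem}

\begin{example}
Take quartics in $13$ variables, so $n=12$. Here $N=1820$, $e=49$, $s_0=s_1=37$, $\bN=1365$, $\be=45$ and $N_2=91$. In $S^4U$, the pair $(27,10)$ is independent by Lemma~\ref{lem:quartic} and the pair $(29,8)$ is spanning by Lemma~\ref{lem:rulings}(ii). With $b=27$ and $b'=29$ we get $\delta=30$ and $\epsilon=36$, and (H2)--(H4) hold. So the generic Chow rank is $38$.
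\end{example}

We first record two consequences of (H2).

\begin{lemma}\label{lem:bounds}
If {\rm (H2)} holds, then $(a_0+1)e_1\leq N_1$ and $(a_0+1)m\leq bd^2/(d-1)$.
\end{lemma}
\begin{proof}
Since $n\geq4$, (H2) gives $b\geq2n$. So both $e-n$ and $\delta$ are at most $bd/2$, and
\[
(a_0+1)e_1=(s_0+1)e-bd-(\bN-\delta+n)\leq N_1+(e-n)+\delta-bd\leq N_1 .
\]
Also $\bN\leq b(\be+k)+a_0n\leq(bd+a_0)n$, so $N_1\leq bd^2+a_0d$. The second inequality now follows from the first, because $e_1-d=(d-1)m$.
\end{proof}

For the rest of this section assume (H1)--(H4). It suffices to prove (\ref{eq:main}) for $s=s_0$ and $s=s_0+1$, since fewer tangent spaces remain independent and more tangent spaces still span. Fix one of these values of $s$, and put
\[
a=s-b,\qquad a'=s-b',\qquad \tau=\min\{se,N\}-\bN\leq N_1 .
\]
Counting dimensions in (H1) gives $b\leq b'$, so $a'\leq a$.

\subsection{Subspaces in lower degree}

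Let $\pi_1,\dots,\pi_a$ be generic products in $S^{d-1}V$. Define
\[
W_1=\sum_{j\leq a}T_{\pi_j},\qquad W_0=\sum_{j\leq a'}T_{\pi_j}+\sum_{a'<j\leq a}\big(\langle\pi_j\rangle+xE_{\pi_j}\big)\ \subseteq\ W_1 .
\]
By Lemma~\ref{lem:bounds} and $\ND(n,d-1)$, the sum defining $W_1$ is direct. Hence $W_0$ has dimension $w_0=a'e_1+(a-a')d$.

For $1\leq i\leq b$ choose generic $l_{ih},u_{ih}\in V$. Put $f_i^0=l_{i0}\,l_{i1}^2\cdots l_{ik}^2$, where the factor $l_{i0}$ is present only if $d$ is odd, and put $q_{ih}=f_i^0/l_{ih}^2$ for $1\leq h\leq k$. Let $F_i$ be the span of the $d-k$ forms $f_i^0/l_{ih}$, and let
\[
E_i=F_i+\langle u_{ih}q_{ih}:1\leq h\leq k\rangle,\qquad G_i=\langle q_{ih}:1\leq h\leq k\rangle .
\]
Lemma~\ref{lem:cofactor} applies to each of $F_i$, $E_i$, $G_i$ and $E_{\pi_j}$. These spaces have $d-k$, $d$, $k$ and $d-1$ generators, respectively.

\begin{lemma}\label{lem:vertical}
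The space $W_0+\sum_{i\leq b}(E_i+xG_i)$ has dimension at least $\tau$.
\end{lemma}
\begin{proof}
Put $v=\tau-w_0-bd$. Since $w_0+bd=se-b'\be-a'n$, we have
\[
v=b'\be+a'n-\bN-\max\{0,se-N\}\leq\epsilon .
\]
If $v\leq0$, then Lemma~\ref{lem:cofactor} applied to the $E_i$ proves the statement. Otherwise put $b_1=\lceil v/k\rceil$. By (H3) and (H4) we have $b_1\leq b$, and $b_1\leq b-m$ if $d\geq5$. By Lemma~\ref{lem:cofactor} applied to the remaining $E_i$, it suffices to show that
\[
W=W_0+\sum_{i\leq b_1}(E_i+xG_i)\quad\text{satisfies}\quad\dim W\geq w_0+b_1d+v .
\]

Let $0\leq c\leq a'$, with $c=0$ if $d=4$. For $j\leq c$, specialise $\pi_j$ to $x\pi_j'$, where $\pi'_j$ is a generic product. By (\ref{eq:split}), $\overline W\subseteq S^{d-1}U$ is then the sum of $a'-c$ generic tangent spaces, $c$ generic rulings, the lines spanned by $a-a'$ generic products, and the spaces $\overline{E_i}$ for $i\leq b_1$. Furthermore,
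\[
W:x\ \supseteq\ \sum_{j\leq c}T_{\pi'_j}+\sum_{c<j\leq a}E_{\pi_j}+\sum_{i\leq b_1}G_i .
\]
Put $t(c)=(a'-c)\be_1+cn+(a-a')$, so that $w_0-t(c)=ce_2+(a-c)(d-1)$. We shall find $c$ such that
\begin{itemize}
\item[(a)] $w_0-t(c)+v\leq N_2$,
\item[(b)] $t(c)+b_1d\leq\bN_1$, and
\item[(c)] the pair $(a'-c,c)$ is independent in $S^{d-1}U$.
\end{itemize}
Then (b), (c) and Lemma~\ref{lem:cofactor} give $\dim\overline W=t(c)+b_1d$. Likewise (a), Lemma~\ref{lem:cofactor} and, if $c>0$, $\ND(n,d-2)$ give $\dim(W:x)\geq w_0-t(c)+v$. The result follows from (\ref{eq:horace}).

By (H3), condition (a) holds for $c=0$. Suppose $d=4$. Since $w_0+bd+v\leq N_1$, (H4) gives
\[
\bN_1-t(0)=N_1-N_2-w_0+3a\geq 4b+3a+v-N_2\geq2v+2\geq4b_1 .
\]
This is (b), and (c) follows from (b) and $\ND(m,3)$.

Suppose $d\geq5$, and take the largest $c\leq a'$ satisfying (a). Put $\Delta=\be_1-n=(d-2)m$. We claim that
\begin{equation}\label{eq:room}
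\bN_1-t(c)\geq bd-\Delta .
\end{equation}
If $c<a'$, then $w_0-t(c)+\Delta+v>N_2$, and (\ref{eq:room}) follows from $w_0+bd+v\leq N_1$. If $c=a'$, then $t(c)\leq an$. We have $\bN\geq b\,\be+(a-1)n$ by (H1) and $am\leq\frac54bd$ by Lemma~\ref{lem:bounds}. Hence
\[
(m+d)(\bN_1-an-bd)\geq bd(d-1)m-dn-anm\geq bd\big(4m-1-\tfrac54n\big)\geq0,
\]
and again (\ref{eq:room}) holds.

Since $b_1\leq b-m$, inequality (\ref{eq:room}) gives (b). For (c), put $\kappa_1=\lfloor\be_1/n\rfloor$. Then $\kappa_1n\leq\be_1\leq\kappa_1n+m$, so
\[
\lceil c/\kappa_1\rceil\,\be_1\leq cn+am/\kappa_1+\Delta .
\]
We have $\kappa_1>\Delta/n\geq\frac34(d-2)$, and in particular $\kappa_1\geq3$. By Lemma~\ref{lem:bounds}, it follows that $am/\kappa_1\leq\frac{12}5b$. Also $2\Delta\leq\frac45(d-2)b$ by (H2). Thus $am/\kappa_1+2\Delta\leq bd$. With (\ref{eq:room}), this gives $(a'-c+\lceil c/\kappa_1\rceil)\be_1\leq\bN_1$. Now (c) follows from Lemma~\ref{lem:rulings}(i).
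\end{proof}

\subsection{Proof of the sufficient condition}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Put $z_j=0$ for $j\leq a'$, and choose generic $z_j\in U$ for $a'<j\leq a$. Let $f_1,\dots,f_b\in S^dV$ be products whose reductions $\overline{f_i}$ are generic. Define
\[
X=\sum_{i\leq b}\overline{T_{f_i}}+\sum_{j\leq a}\overline{\pi_j}\,U\ \subseteq\ S^dU,\qquad r=\dim X .
\]
By (H1), $r\geq b\,\be+(\min\{s,s_1\}-b)n$. In particular, $\bN-r\leq\delta$. Consider the linear map
\[
W_1\longrightarrow S^dU/X,\qquad \sum_jw_j\longmapsto\sum_jz_j\overline{w_j}\qquad(w_j\in T_{\pi_j}),
\]
and let $K$ be its kernel. By (\ref{eq:split}), the map is surjective, because $(b',a')$ is spanning in $S^dU$. Thus $K$ has codimension $\bN-r$ in $W_1$. It contains $W_0$, and it depends on $f_1,\dots,f_b$ only through the set $\{\overline{f_1},\dots,\overline{f_b}\}$.

\begin{claim}\label{claim:limit}
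We have $\dim\Sect_s(\Ch_{n,d})\geq\bN+\dim\big(K+\sum_iE_{f_i}\big)$.
\end{claim}
\begin{proof}
For $\theta\neq0$, let $Y$ be the sum of the spaces $T_f$ over the $s$ products $f_i$ and $(x+\theta z_j)\pi_j$. Then $\overline Y=S^dU$, and $Y:x$ contains each $E_{f_i}$. Let $w=\sum_jw_j\in K$. There is an element $y\in\sum_iT_{f_i}+\sum_j\pi_jV$ such that $\sum_jz_jw_j-y=xw'$ for some $w'$. Therefore $Y$ contains
\[
\sum_j(x+\theta z_j)w_j-\theta y=x(w+\theta w').
\]
Letting $\theta\to0$ and using (\ref{eq:horace}) proves the claim.
\end{proof}

\begin{claim}\label{claim:lift}
The products $f_i$ can be chosen so that $\dim\big(K+\sum_iE_{f_i}\big)\geq\tau$.
\end{claim}
\begin{proof}
For scalars $\eta$ and $c_{ih}$, take
\[
f_i=l_{i0}\prod_{h=1}^k l_{ih}\big(l_{ih}+\eta(u_{ih}+c_{ih}x)\big).
\]
For generic $\eta$ the reductions $\overline{f_i}$ are generic, and they do not involve the $c_{ih}$. So $K$ is a rational function of the $l_{ih}$, the $u_{ih}$ and $\eta$, with values in a Grassmannian. Let $K_0$ be its limit as $\eta\to0$. This is a rational function of the $l_{ih}$ and $u_{ih}$ alone. It contains $W_0$ and has codimension $\bN-r$ in $W_1$.

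Let $F=\sum_iF_i$ and $L_{ih}=\langle u_{ih},x\rangle q_{ih}$. The limit of $E_{f_i}$ contains $F_i$. It also contains $(u_{ih}+c_{ih}x)q_{ih}$, as one sees by subtracting the cofactors of two colliding factors and dividing by $\eta$. For generic $c_{ih}$, these are generic vectors of the spaces $L_{ih}$, up to scaling.

We may permute the parameters by permuting the indices $i$, and by permuting the indices $1\leq h\leq k$ for any one $i$. These permutations fix $K_0$ and $F$, and they act transitively on the $kb$ spaces $L_{ih}$. As the parameters are generic, Lemma~\ref{lem:rado} applies. It shows that, for small generic $\eta$,
\[
\dim\Big(K+\sum_iE_{f_i}\Big)\geq\min\Big\{\dim(K_0+F)+kb,\ \dim\Big(K_0+F+\sum_{i,h}L_{ih}\Big)\Big\}.
\]
The second space contains $W_0+\sum_i(E_i+xG_i)$, so its dimension is at least $\tau$ by Lemma~\ref{lem:vertical}. For the first term, Lemma~\ref{lem:cofactor} gives
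\[
\dim(K_0+F)\geq\dim(W_1+F)-(\bN-r)=\min\{N_1,\ ae_1+(d-k)b\}-(\bN-r).
\]
Since $\bN-r\leq\delta\leq kb$, the first term is at least $\min\{N_1,\ ae_1+bd+r-\bN\}$. If $s\leq s_1$, then $ae_1+bd+r\geq se$. If $s>s_1$, then $ae_1+bd+r\geq se-n>N$. In both cases the first term is at least $\tau$.
\end{proof}

The two claims give $\dim\Sect_s(\Ch_{n,d})\geq\bN+\tau=\min\{se,N\}$. The reverse inequality always holds.
\end{proof}

\section{Verifying the Sufficient Condition}\label{sec:proof}

We keep Setup~\ref{setup}. Lemmas~\ref{lem:rulings} and~\ref{lem:quartic} will now be applied in $S^dU$, so we put
\[
\sigma=\bN/\be,\qquad\beta=\lfloor\sigma\rfloor,\quad\beta^+=\lceil\sigma\rceil,\qquad\kappa=\lfloor\be/n\rfloor,\quad\kappa^+=\lceil\be/n\rceil .
\]
A direct computation gives
\begin{equation}\label{eq:gap}
\frac Ne-\sigma=\sigma\,\frac{d(d-1)m}{ne}<\sigma\,\frac{(d-1)m}{n^2}.
\end{equation}

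\subsection{Large parameters}

In both propositions below we have $\sigma\geq5m$. The left side of (\ref{eq:gap}) then exceeds $2$, so $s_0\geq\beta^+$. We take
\[
\gamma^+=\Big\lfloor\frac{s_0-\beta^+}{\kappa^+-1}\Big\rfloor,\qquad b'=\beta^+-\gamma^+ .
\]
Then $0\leq s_0-b'-\gamma^+\kappa^+\leq\kappa^+-2$. Hence $(b',s_0-b')$ is spanning by Lemma~\ref{lem:rulings}(ii), and
\begin{equation}\label{eq:eps}
\epsilon\leq(\beta^+\be-\bN)+\gamma^+(\kappa^+n-\be)+(\kappa^+-1)n\leq dm+\gamma^+\min\{m,d-1\}+(\kappa^+-1)n .
\end{equation}
Note that $(\kappa^+-1)n\leq dm$.

\begin{prop}\label{prop:large}
Suppose that $n\geq n_*$ and $d\geq d_*$, where $(n_*,d_*)$ is one of
\[
(4,20),\ (5,13),\ (6,10),\ (7,9),\ (8,8),\ (9,7),\ (11,6),\ (20,5).
\]
Then {\rm (H1)--(H4)} hold for suitable $b$ and $b'$.
\end{prop}
\begin{proof}
Put $h=\kappa-1=\lfloor(d-1)m/n\rfloor\geq3$. We first show that
\begin{equation}\label{eq:key}
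\Big(1-\frac{h+1}{h}\cdot\frac{k+m}{kn}\Big)\frac{\sigma}{m}\ \geq\ 5+\frac{3.1}{k}+\frac{2.1}{m}.
\end{equation}
At the eight listed pairs the left side is at least $6.3$, $7.0$, $7.2$, $8.8$, $9.6$, $7.2$, $6.6$, $6.9$. The right side is at most $6.1$, $6.1$, $6.1$, $6.2$, $6.1$, $6.3$, $6.3$, $6.7$. As $n$ or $d$ grows, the right side does not increase and the bracket does not decrease. Raising $d$ by one multiplies $\sigma/m$ by at least $d(d+4)/(d+1)^2\geq1$, and raising $n$ by one multiplies it by at least $m^2(m+6)/(m+1)^3\geq1$. This proves (\ref{eq:key}).

Take $\gamma=\lceil(s_1-\beta)/h\rceil$ and $b=\beta-\gamma$. By (\ref{eq:gap}) and $n/e<1/5$, we have $s_1-\beta<(h+1)\sigma/n+6/5$. So
\[
\gamma<\frac{h+1}{h}\cdot\frac{\sigma}{n}+\frac{16}{15}.
\]
Combining this with (\ref{eq:key}), $\beta>\sigma-1$ and $2d\leq4k+2$ gives
\begin{equation}\label{eq:suff}
k(b-m)\geq(2d+\gamma)m .
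\end{equation}
In particular, $b\geq5m$. Since $0\leq\gamma\kappa-(s_1-b)\leq\kappa-2$, Lemma~\ref{lem:rulings}(i) completes the proof of (H1), and
\[
\delta=(\bN-\beta\,\be)+\gamma(\be-\kappa n)+(\gamma\kappa-a_0)n\leq dm+\gamma m+(\kappa-1)n\leq(2d+\gamma)m .
\]
As $\gamma^+\leq\gamma$, (\ref{eq:eps}) gives the same bound for $\epsilon$. Now (H2) and (H4) follow from (\ref{eq:suff}).

By Lemma~\ref{lem:bounds}, $(d-1)(a_0+1)\leq N_2(m+d)/e_1\leq N_2/2$. Since $\kappa^+\geq4$ and $\gamma^+\kappa^+\leq a_0$, it follows from (\ref{eq:eps}) that $\epsilon\leq2dm+N_2/8$. Finally $m+d\geq15$, so
\[
N_2\geq\binom{m+d-1}{3}\geq\frac43(m+d)^2\geq\frac{16}3dm .
\]
Thus $\epsilon\leq N_2/2$, and (H3) holds.
\end{proof}

\begin{prop}\label{prop:large4}
If $d=4$ and $n\geq23$, then {\rm (H1)--(H4)} hold for suitable $b$ and $b'$.
\end{prop}
\begin{proof}
Here $\be=4n-3$, $\kappa^+=4$ and $N_2=\binom{n+2}2\geq13n$. Let $b$ be the largest integer such that $b\,\be+(s_1-b)n\leq\bN-\be$. Then $b\leq b'$ and $\delta<2\be<9m$. We have $s_0n<N/4\leq0.3\bN$ and $\bN=N_2\,n(n+3)/12\geq\frac{27}{12}mN_2$. So
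\[
b=\frac{\bN-s_0n-\delta}{3m}>0.525N_2-3\geq\frac{N_2}2 .
\]
This gives (H2). As $\be<4n$, we also have $(b+\lceil(s_1-b)/4\rceil)\be\leq\bN$, and Lemma~\ref{lem:quartic} completes the proof of (H1).

Lemma~\ref{lem:bounds} gives $3(a_0+1)\leq N_2(n+3)/(3n+1)\leq\frac{13}{35}N_2$. By (\ref{eq:eps}) and $4\gamma^+\leq a_0$,
\[
3(a_0+1)+\epsilon\leq\tfrac54\cdot\tfrac{13}{35}N_2+7n-4\leq N_2 ,
\]
because $7n-4\leq\frac{15}{28}N_2$ for $n\geq23$. This is (H3). It implies $\epsilon+2\leq N_2$, so (H4) follows from $4b\geq2N_2$.
\end{proof}

\subsection{The remaining parameters}

There are $44$ pairs $(n,d)$ with $n,d\geq4$ and $N>35e$ that are not covered by Propositions~\ref{prop:large} and~\ref{prop:large4}. They are listed in Table~\ref{table}.

\begin{table}[ht]
\centering\small
\begin{tabular}{cllllrr@{\qquad\quad}cllllrr}
\toprule
$(n,d)$&$s_0$&$\beta$&$b$&$b'$&$\delta$&$\epsilon$&$(n,d)$&$s_0$&$\beta$&$b$&$b'$&$\delta$&$\epsilon$\\
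\midrule
(4,12)&37&12&8&10$^\dagger$&43&23 &(9,5)&43&31&27&29$^\dagger$&36&28\\
(4,13)&44&14&10&11&24&12 &(10,5)&58$^*$&43&38$^\dagger$&41&54&58\\
(4,14)&53&15&11$^\dagger$&13&39&39 &(11,5)&78&58&52$^\dagger$&55&65&55\\
(4,15)&63&17&12&14&60&24 &(12,5)&101&78&70&73&76&56\\
(4,16)&74&19&14&16&43&47 &(13,5)&129$^*$&101&91&96&143&98\\
(4,17)&86&21&15&17&76&20 &(14,5)&163&129&117&122&202&58\\
(4,18)&100&24&17&20&63&90 &(15,5)&204&163&149&154&224&56\\
(4,19)&115&26&19&21&54&54 &(16,5)&251&204&188&193&208&92\\
(5,9)&43&19&15&17&20&44 &(17,5)&306&251&232&239&299&149\\
(5,10)&58&24&19&21&27&45 &(18,5)&369&306&285&292&312&164\\
(5,11)&78&30&24&26&15&65 &(19,5)&442&369&344&352&483&93\\
(5,12)&101&37&29&31&39&49 &(12,4)&37&30&27&29&30&36\\
(6,7)&39$^*$&22&18&19&18&14 &(13,4)&44$^*$&37&34&36&24&56\\
(6,8)&61&31&25&28&46&59 &(14,4)&53&44&41&43&39&39\\
(6,9)&91&43&35&38&56&64 &(15,4)&63&53&49&51&57&27\\
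(7,6)&39$^*$&24&20&23&51&42 &(16,4)&74&63&59&61&37&53\\
(7,7)&68&39&33&36&52&56 &(17,4)&86&74&70&72&23&73\\
(7,8)&112$^*$&61&52&54&35&50 &(18,4)&100&86&81&83&54&48\\
(8,6)&61&39&33&36&73&32 &(19,4)&115&100&94&97&54&108\\
(8,7)&112$^*$&68&59&62&58&70 &(20,4)&131&115&109&110&22&35\\
(9,6)&91&61&53&57&64&96 &(21,4)&148$^*$&131&124&127&78&108\\
(10,6)&131&91&81&83&50&40 &(22,4)&167$^*$&148&141&143&93&53\\
\bottomrule
\end{tabular}
\caption{Parameters for Theorem~\ref{thm:step}. A star means that $s_1=s_0+1$; otherwise $s_1=s_0$. A dagger marks an entry that uses Lemma~\ref{lem:rulings}(iii) or (iv).}
\label{table}
\end{table}

\begin{prop}\label{prop:table}
The values of $b$ and $b'$ in Table~\ref{table} satisfy {\rm (H1)--(H4)}.
\end{prop}
\begin{proof}
Conditions (H2)--(H4) are inequalities between the displayed numbers and $N_2=\binom{n+d-2}{n}$, and they hold in every row. We turn to (H1). Every $b'$ without a dagger satisfies $s_0-b'\geq(\beta^+-b')\kappa^+$, so Lemma~\ref{lem:rulings}(ii) applies. For $d\geq5$, every $b$ without a dagger satisfies $s_1-b\leq(\beta-b)\kappa$, so Lemma~\ref{lem:rulings}(i) applies. For $d=4$ we have $s_1-b\leq4(\beta-b)$ and $\delta>(s_1-s_0)n$, so Lemma~\ref{lem:quartic} applies.

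For $(n,d)=(4,12)$ and $(9,5)$, use Lemma~\ref{lem:rulings}(iii) with $(\gamma,j,R)=(2,7,11)$ and $(2,4,16)$. In both cases $\rho=R$. For $(n,d)=(4,14)$, $(10,5)$ and $(11,5)$, use Lemma~\ref{lem:rulings}(iv) with $(\gamma,j,R)=(4,2,35)$, $(5,1,24)$ and $(6,2,45)$. Here $\kappa<\kappa^+$ and $\rho=7,6,20$, respectively. So $jn-\rho=1,4,2$, which is at most $\gamma$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
We use induction on $n+d$. By Theorem~\ref{thm:known} we may assume that $n,d\geq4$, so that Setup~\ref{setup} is in force. If $N\leq35e$, then (\ref{eq:main}) holds for $s\leq35$, and the $35$-secant is already $S^dV$. Hence $\ND(n,d)$ holds. Otherwise one of Propositions~\ref{prop:large}, \ref{prop:large4} and~\ref{prop:table} applies, and $\ND(n,d)$ follows from Theorem~\ref{thm:step}.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Generic rank and identifiability}

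We use the following theorem, stated for affine cones.

\begin{theorem}[Massarenti and Mella~\cite{MM}]\label{thm:MM}
Let $\mathcal V\subseteq\CC^N$ be an irreducible nondegenerate cone whose projectivisation has a generically finite Gauss map. If $\dim\Sect_{s+1}(\mathcal V)=(s+1)\dim\mathcal V$, then $\mathcal V$ is $s$-identifiable.
\end{theorem}

For $d=3$, the next result is due to Torrance and Vannieuwenhoven~\cite{TV,TV2}.

\begin{corollary}\label{cor:ident}
Let $n\geq1$ and $d\geq3$.
\begin{itemize}
\item[{\rm (i)}] A generic form in $S^dV$ has Chow rank $\lceil N_{n,d}/(dn+1)\rceil$.
\item[{\rm (ii)}] If $(s+1)(dn+1)\leq N_{n,d}$, then a sum of $s$ generic products has no other expression as a sum of $s$ products, apart from reordering.
\end{itemize}
\end{corollary}
\begin{proof}
Part (i) is immediate from Theorem~\ref{thm:main}. In (ii) we have $n\geq2$. For generic $f=l_1\cdots l_d$, the common zero set of $T_f$ is the union of the subspaces $\{l_i=l_j=0\}$. Since $d\geq3$, each hyperplane $\{l_i=0\}$ is spanned by two of them. So $T_f$ determines $\langle f\rangle$ up to finitely many choices, and the Gauss map is generically finite. Now apply Theorems~\ref{thm:main} and~\ref{thm:MM}.
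\end{proof}

\subsection{Rigidity of complete hypergraphs}

We recall the model of \cite[Section 3]{CMNT}. The hyperedges of the complete hypergraph $K_{n+1}^d$ are the multisets of $d$ of its $n+1$ vertices. A configuration assigns to each vertex $v$ a point $(q_1(v),\dots,q_s(v))\in(\CC^d)^s$. The measurement $g$ of a hyperedge $\{v_1,\dots,v_d\}$ is
\[
\sum_{i=1}^s{\rm perm}\big(q_i(v_1)\ \cdots\ q_i(v_d)\big).
\]
Regard the rows of $q_i$ as the linear forms $l_{i1},\dots,l_{id}$. Up to nonzero constants, the measurements are then the coefficients of the form (\ref{eq:chow}). The stabiliser of $g$ permutes the summands, permutes the factors within each summand, and rescales these factors without changing their product. A hypergraph is \emph{locally} (respectively \emph{globally}) \emph{$g$-rigid} if its measurements determine a generic configuration locally (respectively globally) up to this group.

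\begin{corollary}\label{cor:rigid}
Let $d\geq3$, and let $g$ be the sum of $s$ copies of the $d\times d$ permanent. Over $\CC$ and over $\mathbb R$:
\begin{itemize}
\item[{\rm (i)}] $K_{n+1}^d$ is locally $g$-rigid if and only if $s(dn+1)\leq\binom{n+d}d$;
\item[{\rm (ii)}] $K_{n+1}^d$ is globally $g$-rigid if $(s+1)(dn+1)\leq\binom{n+d}d$.
\end{itemize}
\end{corollary}
\begin{proof}
The configuration space has dimension $sd(n+1)$, and a generic orbit of the stabiliser has dimension $s(d-1)$. By \cite[Proposition 4.6]{CMNT}, local rigidity is therefore equivalent to $\dim\Sect_s(\Ch_{n,d})=s(dn+1)$. So (i) follows from Theorem~\ref{thm:main}. Over $\CC$, part (ii) follows from Corollary~\ref{cor:ident}(ii) and unique factorisation. The real case follows from the complex one \cite[Proposition 7.2]{CMNT}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Together with the classical case of quadrics, Theorem~\ref{thm:main} determines the dimension of every secant variety of every Chow variety. We finish with three questions that it does not answer.

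For each $n$ and $d\geq 3$, Corollary~\ref{cor:rigid} decides the global rigidity of the complete hypergraph for all $s$ except $s=\lfloor N_{n,d}/(dn+1)\rfloor$. Theorem~\ref{thm:MM} cannot reach this value, and a direct study of the contact locus seems to be needed.

Conjecture 1.1 of \cite{TV} also covers sums of forms $l_1^{d_1}\cdots l_q^{d_q}$ with arbitrary exponents. Lemma~\ref{lem:cofactor} already allows repeated factors, but the base cases needed for an induction like ours are not known in that generality.

Finally, Corollary~\ref{cor:rigid} concerns the case in which all coefficients are observed. It remains open to describe the incomplete hypergraphs that are rigid, that is, the sets of coefficients from which a generic form of given Chow rank can be recovered.

\end{document}
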